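# Correlations for the Spin $S$ Antiferromagnet on a Truncated Tetrahedron and on $C_{60}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** The spin $S$ Heisenberg antiferromagnet is studied analytically on the truncated tetrahedron $C_{12}$ and on $C_{60}$, for arbitrary bond strengths $J_1,J_2>0$. We prove that the normalized ground state correlations differ from the classical noncoplanar ones by an amount of exact order $\min\{1,(\sqrt{J_2/J_1}+\sqrt{J_1/J_2})/S\}$. They therefore approach their classical values if and only if $S^{-2}\ll J_2/J_1\ll S^2$. The classical signs also occur outside this range. For every $S$, including $S=1/2$, each nonzero classical two-spin correlation of $C_{60}$ keeps its sign, at all distances, when $J_2/J_1$ exceeds a constant times $S(S+1)$. On $C_{12}$ the signs are classical for all $J_2\ge J_1$ if $S\ge 9/2$, and for every $S$ if $J_2\ge10J_1$.

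## I. Introduction

Coffey and Trugman found that the classical antiferromagnet on $C_{60}$ has a noncoplanar ground state, with correlations that extend across the molecule [1]. To test whether quantum fluctuations destroy these correlations, they diagonalized the $S=1/2$ model on $C_{12}$ [2]. The classical pattern was still present for a range of $J_2/J_1$, and they proposed that the same is true of $C_{60}$.

Later work has been numerical, and mostly at $J_1=J_2$. Exact correlations of $C_{12}$ have been computed for $S\le2$ [3]. For $C_{60}$ with $S=1/2$, a density matrix renormalization group study found a short correlation length [4]. A neural network study found that the classical mode carries only about 21% of the correlation weight, but that the signs nevertheless match the classical ones [5]. Magnitudes and signs must therefore be treated separately.

Here we prove results on both, for $C_{60}$ itself as well as $C_{12}$. Theorem 1 gives matching upper and lower bounds on the deviation from the classical correlations, for all spins and all bond strengths. Theorems 2 and 3 concern the signs. To our knowledge, neither the sharp range of bond strengths nor the long-distance sign pattern has been proved before.

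Convergence to the classical limit at fixed couplings follows from Lieb's bounds [6], and the use of eigenvectors of the coupling matrix is standard [7]. These give neither the sharp dependence on $J_2/J_1$ nor a lower bound on the deviation. The scale $J_2/J_1\sim S^2$ is familiar from mean field and series work on bilayers [8].

## II. Classical Approximation

Each molecule is obtained by truncating a parent polyhedron, the tetrahedron ($N=12$, $q=3$) or the icosahedron ($N=60$, $q=5$). A site is a directed edge $uv$ of the parent. The $q$ sites with the same $u$ form a *polygon* $p$, and the two sites $uv$, $vu$ form a *dimer* $e$. The Hamiltonian is

$$H=J_1\sum_{\rm polygon\ bonds}\vec S_i\cdot\vec S_j+J_2\sum_{\rm dimers}\vec S_i\cdot\vec S_j .\tag{1}$$

We use spin operators rather than the Pauli matrices of Ref. [2], and set

$$J_1=1,\qquad x=J_2,\qquad X=S(S+1),\qquad c=\cos(\pi/q).$$

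The letter $C$ denotes positive constants that may change from line to line, but depend on neither $S$ nor $x$.

Let $A_1$ and $A_2$ be the adjacency matrices of the two kinds of bond. Both $A_1+2c$ and $A_2+1$ are positive semidefinite. Let $\vec B_e$ and $\vec T_p$ be the total spins of a dimer and a polygon. Then

$$H+N(c+\tfrac x2)X=\sum_p h_p+\frac x2\sum_e\vec B_e^{\,2},\qquad h_p=\sum_{j\in p}(\vec S_j\cdot\vec S_{j+1}+cX)\ge0 .\tag{2}$$

The classical ground state of Refs. [1,2] is

$$\vec s_{uv}=\frac{\vec u\,'\times\vec v\,'}{|\vec u\,'\times\vec v\,'|}.\tag{3}$$

For the tetrahedron, $\vec u\,'=\vec u$. For the icosahedron, the vertices are the cyclic permutations of $(0,\pm1,\pm\phi)$ with $\phi=(1+\sqrt5)/2$, and the prime replaces $\sqrt5$ by $-\sqrt5$. This is the star polyhedron noted in Ref. [1]. Adjacent primed vertices have cosine $-1/3$ or $-1/\sqrt5$, so $\vec s_i\cdot\vec s_j=-c$ on polygon bonds. Also $\vec s_{vu}=-\vec s_{uv}$. Thus $A_1s=-2cs$ and $A_2s=-s$. We need three properties of this state.

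*Symmetry:* The point group acts on the $\vec s_i$ by an irreducible group of rotations. Hence $P_{ij}=(3/N)\,\vec s_i\cdot\vec s_j$ is a projector of rank 3. The mirror that fixes site $i$ acts as a rotation by $\pi$ about $\vec s_i$, which has one fixed direction. By Frobenius reciprocity, this representation occurs only once among functions on the sites.

*Gap:* The adjacency eigenvalues of $C_{12}$ are $3,2,0,-1,-2$, with multiplicities $1,3,2,3,3$. For $C_{60}$ the lowest is $-\phi^2$, with multiplicity 3, and the next is $-(1+\sqrt{17})/2$ [9]. Therefore

$$A_1+A_2+2c+1\ge\gamma(1-P),\tag{4}$$

with $\gamma=1$ for $C_{12}$ and $\gamma=0.05648\ldots$ for $C_{60}$.

*Rigidity:* Consider either one polygon or the whole molecule. For unit vectors $\vec n_j$, write $\vec n_j=M\vec s_j+\vec n_j^\perp$, where the linear map $M$ is the least squares fit. There is then an orthogonal matrix $R$ such that

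$$\sum_j|\vec n_j-R\vec s_j|^2\le C\sum_j|\vec n_j^\perp|^2 .\tag{5}$$

To see this, note that $|M\vec s_j|^2-1=O(|n^\perp|)$. A quadratic form that vanishes on the spins of a polygon vanishes on their plane, and one that vanishes on three distinct planes is zero. Hence $M^TM-1=O(|n^\perp|)$ on the span of the $\vec s_j$. Replacing the singular values of $M$ by 1 gives Eq. (5). For a single polygon, $R$ can be taken to be a proper rotation.

## III. Spin $S$

Expectations are taken in the ground state, averaged uniformly over the ground space if it is degenerate. Define $g_{ij}=\langle\vec S_i\cdot\vec S_j\rangle$ and

$$\Delta=\max_{i,j}\left|\frac{g_{ij}}X-\vec s_i\cdot\vec s_j\right|,\qquad \eta=\min\left\{1,\frac{x^{1/2}+x^{-1/2}}S\right\}.$$

**Theorem 1.** *For $C_{12}$ and $C_{60}$, all $S\ge1/2$ and all $x>0$,*

$$\eta/C\le\Delta\le C\eta .\tag{6}$$

We first reduce the problem to a single number. The matrix $\Gamma=(g_{ij}/X)$ is positive semidefinite and commutes with the point group. It therefore commutes with $P$ and is a scalar on its range. Put $\delta={\rm tr}[(1-P)\Gamma]/N$, so that $0\le\delta\le1$. Then $\Gamma_{ij}=(1-\delta)\,\vec s_i\cdot\vec s_j+\Gamma'_{ij}$, where $\Gamma'$ is positive semidefinite with constant diagonal $\delta$. It follows that

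$$\left|g_{ij}/X-(1-\delta)\,\vec s_i\cdot\vec s_j\right|\le\delta,\qquad \delta/3\le\Delta\le2\delta .\tag{7}$$

The bound $\delta\le3\Delta$ comes from $\delta=N^{-1}\sum_{ij}P_{ij}(\vec s_i\cdot\vec s_j-\Gamma_{ij})$. By Eq. (4),

$$\delta\le\frac{2}{\gamma NX}\Big\langle\sum_ph_p+\frac12\sum_e\vec B_e^{\,2}\Big\rangle .\tag{8}$$

The coherent state used in Ref. [2] gives only $\delta\le C(x+1/x)/S$. Two better trial states are needed for the sharp upper bound.

*Trial state for $x\ge1$:* Fix $0<t\le1$ and let $r=(1-t)/(1+t)$. Take $\psi_k\propto r^k$ for $k=0,\dots,2S$, with $\sum\psi_k^2=1$. Comparison with the infinite geometric series gives

$$\nu\equiv\sum_kk\psi_k^2\le\frac{(1-t)^2}{4t},\qquad y\equiv\sum_{k<2S}(k+1)(2S-k)(\psi_k-\psi_{k+1})^2\le2St .\tag{9}$$

Put each dimer $(i,i')$ in the state $\sum_k(-1)^k\psi_k|S-k,\,k-S\rangle$, quantized along $\vec s_i$. This is a cluster product state of the type optimized numerically in Ref. [3]. It has $\langle\vec S_i\rangle=(S-\nu)\vec s_i$ and $\langle\vec B^2\rangle=y$. The value of Eq. (2) per site is

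$$c\,[X-(S-\nu)^2]+\frac{xy}4\le S\left[\frac c{2t}+\frac{(c+x)t}2\right].$$

Choosing $t^2=c/(c+x)$, we find that the true ground state satisfies

$$\Big\langle\sum_ph_p+\frac x2\sum_e\vec B_e^{\,2}\Big\rangle\le NS\sqrt{c(c+x)} .\tag{10}$$

For $x\ge1$, Eqs. (8) and (10) give

$$\delta\le\frac{2\sqrt{c(c+x)}}{\gamma(S+1)},\qquad\langle\vec B_e^{\,2}\rangle\le\frac{CS}{\sqrt x}.\tag{11}$$

*Trial state for $x\le1$:* Let $h_0$ be the lowest eigenvalue of $h_p$. A coherent state shows that $h_0\le qcS$. We must orient each polygon at a cost of order $S\sqrt x$ above $h_0$, although its exact ground state is not known. We do this by a weak measurement followed by a rotation.

Let $|k;\vec n\rangle$ be the eigenstate of $\vec n\cdot\vec S$ with eigenvalue $S-k$, and define

$$K_{\vec n}=\sqrt{2S+1}\sum_k\psi_k|k;\vec n\rangle\langle k;\vec n| .$$

With the normalized measure on the unit sphere,

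$$\int K_{\vec n}^2=1,\qquad\int K_{\vec n}\vec SK_{\vec n}=\Big(1-\frac y{2X}\Big)\vec S,$$
$$\int\vec n\,K_{\vec n}^2=\frac{S-\nu}X\vec S,\qquad\int K_{\vec n}(\vec n\cdot\vec S)K_{\vec n}=S-\nu .\tag{12}$$

Indeed, by rotational covariance each integral is a multiple of 1 or of $\vec S$. The multiple is found by taking the trace, after contracting with $\vec S$ in the vector cases.

Start from a ground state of $h_p$ and apply the measurement with operators $K_{\vec n}$ to each of its $q$ spins. Denote the outcomes by $\vec n_j$ and the average over outcomes by a bar. Equation (12) has three consequences.

1. Each bond correlation is multiplied by $(1-y/2X)^2$. The mean of $h_p$ therefore rises by at most $qcy\le CSt$.
2. After the measurement, $\overline{\langle|\vec S_j-S\vec n_j|^2\rangle}=S+2S\nu\le CS/t$.
3. The outcomes are close to a classical ground state:
$$\sum_j\big(\overline{\vec n_j\cdot\vec n_{j+1}}+c\big)=qc+\frac{(S-\nu)^2}{X^2}(h_0-qcX)\le qc\left[1-\frac{(S-\nu)^2}{(S+1)^2}\right]\le\frac C{St}.$$

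On a polygon, the kernel of $A_1+2c$ is spanned by the components of $\vec s_j$. The third item and Eq. (5) thus provide a rotation $R$, depending measurably on the outcomes, with $\sum_j\overline{|\vec n_j-R\vec s_j|^2}\le C/(St)$.

Now rotate the spins of the polygon by $R^{-1}$, which does not change $h_p$, and average over outcomes. By the second item, the resulting mixed state has $\langle|\vec S_j-S\vec s_j|^2\rangle\le CS/t$.

Take the product of these states over all polygons. Since $\vec s_i+\vec s_{i'}=0$ on a dimer, it has $\langle\vec B_e^{\,2}\rangle\le CS/t$. Hence the ground state value of $\sum_p(h_p-h_0)+\frac x2\sum_e\vec B_e^{\,2}$ is at most $CS(t+x/t)$. All terms are nonnegative, and $t=\sqrt x$ gives

$$\langle h_p-h_0\rangle\le CS\sqrt x,\qquad\langle\vec B_e^{\,2}\rangle\le\frac{CS}{\sqrt x},\qquad\delta\le\frac C{S\sqrt x}.\tag{13}$$

Equations (11) and (13) prove the upper bound in Eq. (6).

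*Uncertainty relation:* The lower bound expresses the fact that a block of spins with small total spin cannot have a sharp orientation (compare Ref. [10]). Write $\|O\|_0=\langle O^\dagger O\rangle^{1/2}$, summed over components for vectors. Let $i\pm1$ be the polygon neighbors of site $i$, and let $i'$ be its dimer partner. The operators

$$\vec W_1=\vec S_i+\frac{\vec S_{i-1}+\vec S_{i+1}}{2c},\qquad\vec W_2=\vec S_i+\vec S_{i'}$$

have coefficient vectors annihilated by $P$. Thus $\|\vec W_a\|_0\le C\sqrt{\delta X}$. They share only site $i$, so $[W_1^x,W_2^y]=iS_i^z$. This implies $\sqrt{X/3}\le CS\sqrt{\delta X}$, that is, $1\le CS\sqrt\delta$.

Let $(\vec L,\vec W)$ be either $(\vec B_e,\vec W_1)$ or $(\vec T_p,\vec W_2)$, where $e$ and $p$ contain $i$. In both cases $\vec V=\vec S_i-\vec W$ involves only spins outside the block. Hence

$$\sum_\alpha[L^\alpha,(\vec S_i\times\vec V)^\alpha]=2i\,\vec S_i\cdot\vec V,\qquad|\langle\vec S_i\cdot\vec V\rangle|\le\|\vec L\|_0\,\|\vec S_i\times\vec V\|_0 .$$

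We have $\langle\vec S_i\cdot\vec V\rangle\ge X(1-C\sqrt\delta)$. Since $\vec S_i\times\vec V=i\vec S_i-\vec S_i\times\vec W$, we also have

$$\|\vec S_i\times\vec V\|_0\le\sqrt X+CS\sqrt{\delta X}\le CX\sqrt\delta .$$

Combining these estimates,

$$\delta\ge\frac1{C(1+\langle\vec L^2\rangle)}.\tag{14}$$

For $x\ge1$, the lower bound in Eq. (6) follows from Eq. (11) with $\vec L=\vec B_e$. For $x\le1$ it follows from Eq. (13) with $\vec L=\vec T_p$, once we prove the operator inequality

$$\vec T_p^{\,2}\le C(1+h_p-h_0).\tag{15}$$

*Stiffness of a polygon:* For a triangle, $h_p=\vec T^2/2$ and $h_0\le3/8$, so Eq. (15) is immediate. For a pentagon the zero-point energy is of order $S$, while Eq. (15) allows only an error of order 1. We use a sum rule, as is done for towers of states [11].

Split $\vec S_j=\vec Y_j+\vec Z_j$, where $\vec Y_j$ contains the wave numbers $\pm2$ around the pentagon and $\vec Z_j$ contains $0,\pm1$. With $\alpha=1+c$ and $\beta=\cos(2\pi/5)+c$,

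$$h_p=\beta\sum_j\vec Z_j^2+\frac{\alpha-\beta}5\vec T^2\ge\frac\alpha5\vec T^2,$$
$$\vec V_j\equiv\vec S_{j-1}+\vec S_{j+1}=-2c\vec S_j+2\beta\vec Z_j+\frac{2(\alpha-\beta)}5\vec T .$$

Let $|\chi\rangle$ be an eigenstate of $h_p$ with energy $E$, total spin $\ell\ge1$ and $T^z=\ell$. Expectations in this argument refer to $|\chi\rangle$. Consider

$$D=\sum_j\langle S_j^+(h_p-E)S_j^-\rangle=\sum_j\langle S_j^+(S_j^zV_j^--S_j^-V_j^z)\rangle .$$

Reordering a cubic monomial in the spins changes it by an operator of norm $O(S^2)$. Taking the real part, we get $D={\rm Re}\sum_j\langle S_j^z\,\vec S_j\cdot\vec V_j-XV_j^z\rangle+O(S^2)$, or

$$D=-2\alpha X\ell+\frac{2(\alpha-\beta)}5{\rm Re}\sum_j\langle S_j^z\,\vec S_j\cdot\vec T\rangle+2\beta\,{\rm Re}\sum_j\langle S_j^z\,\vec S_j\cdot\vec Z_j\rangle+O(S^2).$$

Because $T^+|\chi\rangle=0$, each term in the first sum is $\ell\langle(S_j^z)^2\rangle+O(S^2)\le\ell X+O(S^2)$.

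In the second sum use $2\vec S_j\cdot\vec Z_j=X-\vec Y_j^2+\vec Z_j^2$. The sequence $X-\vec Y_j^2$ contains only the wave numbers $0,\pm1$ modulo 5. Hence $\sum_jY_j^z(X-\vec Y_j^2)=0$, and

$$2\sum_jS_j^z\,\vec S_j\cdot\vec Z_j=\sum_j\big(2Z_j^z\,\vec S_j\cdot\vec Z_j+Y_j^z\vec Z_j^2\big).$$

Every term on the right has two factors of $Z$, and $\beta\sum\langle\vec Z_j^2\rangle\le E$. Moving these factors to the outside bounds the expectation by $CS(E+S)$. Thus

$$D\le-2\beta X\ell+CS(E+S).$$

Let $e(m)$ be the lowest energy with $T^z=m\ge0$. It is nondecreasing in $m$, and equals $h_0$ at $m=0$ or $1/2$. The states $S_j^-|\chi\rangle$ have $T^z=\ell-1$, and their squared norms sum to at most $10X$. Since $e(\ell-1)\le E$, we have $D\ge-10X[E-e(\ell-1)]$.

For $m\ge1$, choose $|\chi\rangle$ with $E=e(m)$ and $\ell\ge m$. Then

$$e(m)-e(m-1)\ge E-e(\ell-1)\ge\frac{\beta m}5-C\Big(1+\frac{e(m)}S\Big).$$

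If $e(m)\le10cS$, summing this inequality gives $e(m)-h_0\ge m^2/C-C$. Otherwise $e(m)>2h_0$, and $e(m)-h_0\ge e(m)/2\ge\alpha m^2/10$. This proves Eq. (15) and completes the proof of Theorem 1. ∎

*Four-spin correlations:* The upper bound extends to any $O(3)$ invariant polynomial $F$ that is homogeneous of degree $k$ and at most linear in each spin. Apply the measurement with $t=1$ to all $N$ spins. Equation (12) gives

$$\langle F\rangle=(S+1)^k\,\overline{F(n)},\qquad\sum_j\overline{|\vec n_j^\perp|^2}\le N\delta+\frac N{S+1}\le C\eta .$$

By Eq. (5), $\langle F\rangle/(S+1)^k=F(s)+O(\sqrt\eta)$. In particular, the correlation $G$ of spin plane normals defined in Ref. [2] satisfies $G/(S+1)^4=-3/4+O(\sqrt\eta)$.

## IV. Signs of the Correlations

We say that the signs are classical if $g_{ij}$ has the sign of $\vec s_i\cdot\vec s_j$ whenever the latter is nonzero. For $C_{60}$ this concerns 51 of the 59 partners of a site, and the smallest nonzero $|\vec s_i\cdot\vec s_j|$ is $1/2\phi$ (Table 1). By Eq. (7), the signs are classical if $\delta<\sqrt5-2$. This holds whenever $\eta$ is small enough. At $J_1=J_2$, Eq. (11) shows that $S\ge181$ suffices.

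The signs are also classical at large $x$, where the correlations between dimers are small.

**Theorem 2.** *There is a constant $C$ such that, for every $S\ge1/2$ and $x\ge CX$, the ground state of $C_{60}$ is a unique singlet and its signs are classical.*

We expand about the product $|VB\rangle$ of dimer singlets, which has gap $x$ [12]. Give the polygon bonds a complex strength $z$ with $|z|\le x/(4NX)$. The perturbation then has norm at most $x/4$. The resolvent integral over a circle of radius $x/2$ defines an analytic rank one projector of norm at most 2. For real $z$ it projects on the unique ground state, which is a singlet. Thus $g_{ij}(z)$ is analytic and bounded by $2X$. By Cauchy's estimate, for $x\ge8NX$ the terms beyond order $n$ sum at $z=1$ to $O(X(X/x)^{n+1})$.

Let $n$ be the least number of polygon bonds on a path from $i$ to $j$. Give each polygon bond its own coupling. A monomial in these couplings contributes to $g_{ij}$ only if its bonds link the dimers of $i$ and $j$, since spins in separate singlet clusters are uncorrelated. The series therefore starts at order $n$, with one term for each shortest chain of dimers.

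In the imaginary time expression for such a term, each dimer on the chain carries exactly two spin operators. No subtraction arises, because a proper subset of the operators leaves some dimer with only one. Each dimer contributes $\pm\delta^{\alpha\beta}(X/3)e^{-x|\tau-\tau'|}$, with the minus sign if the two operators are on different sites. The time integrals and the spin sum give

$$3\int\frac{d\omega}{2\pi}\left[\frac{2xX/3}{x^2+\omega^2}\right]^{n+1}=X\binom{2n}n\Big(\frac X{6x}\Big)^n .$$

Each polygon bond also gives a factor $-1$. Hence

$$g_{ij}=X\left[\kappa_{ij}\binom{2n}n\Big(\frac X{6x}\Big)^n+O\big((X/x)^{n+1}\big)\right].\tag{16}$$

Here $\kappa_{ij}$ is the sum over shortest chains of $(-1)^l$, where $l$ counts the bonds of both kinds traversed from $i$ to $j$. It remains to compare the integers $\kappa_{ij}$ with $\vec s_i\cdot\vec s_j$.

The faces of the icosahedron, which become the hexagons of $C_{60}$, are the vertices of a dodecahedron. Let $d$ be its graph distance. Let $\sigma_{iF}$ be $+1$ if the face $F$ lies to the left of the directed edge $i$, $-1$ if it lies to the right, and 0 otherwise.

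The sign $\sigma_{iF}$ alternates around the hexagon $F$, and changes when a chain passes from one hexagon to the next at a dimer. For $n\ge1$, the shortest chains correspond to the geodesics of length $n-1$ from a face containing $i$ to a face containing $j$. Therefore

$$\kappa_{ij}=(-1)^{n-1}\sum_{d(F,G)=n-1}\sigma_{iF}\,\sigma_{jG}\,N_{n-1},\tag{17}$$

where $N_d=1,1,1,1,2,6$ is the number of geodesics between vertices at distance $d=0,\dots,5$.

There is a similar formula for the classical state. Let $\vec m_F$ be the sum of the three $\vec s_i$ with $\sigma_{iF}=1$. The relations $A_1s=-2cs$ and $A_2s=-s$ give

$$\sum_F\sigma_{iF}\vec m_F=(3+\sqrt5)\,\vec s_i .$$

Summing over the edges of a face shows that $\vec m_F$ is an adjacency eigenvector of the dodecahedron with eigenvalue $-\sqrt5$. By distance transitivity, $\vec m_F\cdot\vec m_G$ is proportional to a function $z_d$ of $d(F,G)$.

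A vertex at distance $d=0,\dots,4$ from a given vertex has neighbors at distances $(1,1,1)$, $(0,2,2)$, $(1,2,3)$, $(2,3,4)$, $(3,3,5)$ respectively. The eigenvalue equation then gives

$$z_d=1,\ -\tfrac{\sqrt5}3,\ \tfrac13,\ -\tfrac13,\ \tfrac{\sqrt5}3,\ -1,\qquad\vec s_i\cdot\vec s_j=\frac{\sum_{F,G}\sigma_{iF}\,\sigma_{jG}\,z_{d(F,G)}}{2+2\sqrt5/3}.\tag{18}$$

Table 1 lists the possibilities. Interchanging the two sites of either dimer reverses both $\kappa_{ij}$ and $\vec s_i\cdot\vec s_j$, so one orientation is enough.

**Table 1.** Leading coefficients and classical correlations for $C_{60}$. The faces $F,F'$ are to the left and right of $i$, and $G,G'$ are to the left and right of $j$.

| $d(F,G),\,d(F,G'),\,d(F',G),\,d(F',G')$ | dimers | $n$ | $\kappa_{ij}$ | $\vec s_i\cdot\vec s_j$ |
|---|---|---|---|---|
| 0, 1, 1, 0 | 1 | 0 | $+1$ | $+1$ |
| 0, 1, 1, 2 | 4 | 1 | $+1$ | $+\phi/2$ |
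| 1, 2, 2, 2 | 4 | 2 | $-1$ | $-1/2\phi$ |
| 1, 2, 2, 3 | 4 | 2 | $-1$ | $-1/2$ |
| 2, 3, 3, 4 | 4 | 3 | $+1$ | $+1/2$ |
| 3, 3, 3, 4 | 4 | 4 | $+1$ | $+1/2\phi$ |
| 3, 4, 4, 5 | 4 | 4 | $-1$ | $-\phi/2$ |
| 4, 5, 5, 4 | 1 | 5 | $+4$ | $+1$ |

The first four rows describe an edge of the dodecahedron, its four neighbors, and its eight second neighbors. Four of the latter share a pentagon with it and four do not. The last four rows are their antipodal images, for which $d\to5-d$.

These 26 dimers already exhaust the sum rule $\sum_j(\vec s_i\cdot\vec s_j)^2=20$, so the remaining four have zero classical correlation. The last two columns agree in sign in every row. With Eq. (16), this proves Theorem 2. ∎

For $C_{60}$, the region $x\sim S^2$ between Theorems 1 and 2 is not covered. For $C_{12}$ it can be covered, with explicit constants.

**Theorem 3.** *On $C_{12}$ the signs are classical if $S\ge9/2$ and $x\ge1$. They are also classical for every $S$ if $x\ge\min(10,\,4S+2)$.*

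Following Ref. [2], let $g_{12}$, $g_{14}$, $g_{15}$, $g_{18}$ and $g_{19}$ refer to a triangle bond, a dimer, second neighbors, opposite corners of a hexagon, and the remaining pairs. Their classical values are $-\frac12,-1,\frac12,-\frac12,0$. Put

$$b=\langle\vec B_e^{\,2}\rangle=2X+2g_{14},\qquad\epsilon=(E_{VB}-E_0)/12=-g_{12}-xb/4,$$

where $E_0$ is the ground state energy. We have $\epsilon>0$ because $|VB\rangle$ is not an eigenstate. Hence $g_{12}<0$. Since $h_p\ge0$ gives $g_{12}\ge-X/2$, we also have $g_{14}<0$ for $x\ge1$.

Call the vertices of the tetrahedron $u,v,w,z$, and let $\vec D_{uv}=\vec S_{uv}-\vec S_{vu}$. Define

$$\rho=\langle\vec B_{uv}\cdot\vec B_{uw}\rangle=g_{12}+2g_{15}+g_{18},\qquad\mu=\langle\vec B_{uv}\cdot\vec D_{uw}\rangle=g_{12}-g_{18}.$$

Then $\langle\vec D_{uv}\cdot\vec D_{uw}\rangle=4g_{12}-\rho-2\mu$. Consider the three vectors

$$\sum_e\vec B_e,\qquad\vec B_{uv}+\vec B_{wz}-\vec B_{uw}-\vec B_{vz},\qquad\tfrac\lambda2(\vec B_{uv}-\vec B_{wz})+\vec D_{uw}+\vec D_{uz}+\vec D_{vw}+\vec D_{vz}.$$

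Their squares have nonnegative expectation, so

$$b+4\rho+4g_{19}\ge0,\qquad b-2\rho+4g_{19}\ge0,$$
$$\tfrac{\lambda^2}2(b-4g_{19})+8\lambda\mu+4(4X-b)+8(4g_{12}-\rho-2\mu)\ge0 .$$

Add the first two inequalities to the third, with nonnegative weights summing to $\lambda^2/2$. This cancels $g_{19}$ and adds $\omega\rho$, where $\omega$ can be any number in $[-\lambda^2,2\lambda^2]$. With $\lambda=2x+2$ the result is

$$16\,[X-(x+2)\epsilon-xg_{18}]+(\omega-8)\rho\ge0 .$$

The choices $\omega=8$ and $\omega=8+16x$ give

$$xg_{18}\le X-(x+2)\epsilon,\qquad2xg_{15}\ge(x+2)\epsilon-X-xg_{12}.\tag{19}$$

It is therefore enough to show that $(x+2)\epsilon>X$. We do this in two cases and treat the third directly.

*(a) $S\ge9/2$ and $1\le x\le10$.* Equation (10) gives $\epsilon\ge\frac X2-\frac S2\sqrt{1+2x}$. The condition holds if

$$(S+1)^2>2x+9+12/x+4/x^2 .$$

The right side is convex, with endpoint values 27 and 30.24. The left side is at least 30.25.

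*(b) $S\ge5/2$ and $x\ge10$.* Let $H_1$ be the sum over triangle bonds. In $|VB\rangle$ its first three moments are $0$, $4X^2$ and $-2X^2$. In the third moment each bond gives $-X^2/6$, and the four triangles cancel the four hexagons. The state $H_1|VB\rangle$ has dimer energy $2x$ above that of $|VB\rangle$. The variational principle in the span of these two states gives $12\epsilon\ge\theta$, where $\theta>0$ solves $\theta(\theta+2x)=4X^2$. Thus $(x+2)\epsilon>X$ whenever

$$\frac{36X}{(x+2)^2}+\frac{6x}{x+2}<X .$$

The left side is below $X/4+6$, and $X\ge35/4$, so this holds.

*(c) $x\ge4S+2$.* Suppose a dimer has total spin $\ell$ and $j$ is outside it. The eigenvalues of $\vec B\cdot\vec S_j$ lie between $-\ell(S+1)$ and $\ell S$. Since $\ell$ is an integer, $\ell\le\ell(\ell+1)/2$. Taking $j=uw$ and $j=wu$ for the dimer $uv$ gives

$$g_{12}+g_{15}\ge-(S+1)b/2,\qquad g_{15}+g_{18}\le Sb/2 .$$

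Hence $g_{15}\ge\epsilon+(x-2S-2)b/4>0$ and $g_{18}\le-\epsilon-(x-4S-2)b/4<0$.

The three cases together prove Theorem 3. ∎

*Finite temperature:* The antipodal sites of $C_{60}$ have $\vec s_i\cdot\vec s_j=+1$, but are nine bonds apart [5]. The leading term of their high temperature series is $X(-X/3T)^9$ times a positive sum over shortest paths. It is negative for all $S$ and $x$. Wherever the ground state signs are classical, this correlation must therefore pass through zero at some finite temperature.

## V. Summary and Conclusion

The survival of the classical correlations was inferred in Ref. [2] from one cluster at one value of the spin. We have determined the size of the quantum correction, up to constant factors, for both $C_{12}$ and $C_{60}$ and for all $S$, $J_1$ and $J_2$. The two-spin correlations tend to their classical values exactly when $S^{-2}\ll J_2/J_1\ll S^2$, and the four-spin correlations follow them in this range.

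Classical signs do not require classical magnitudes. The state $|VB\rangle$ has no correlations between dimers, yet the leading corrections to it reproduce the entire sign pattern of $C_{60}$, even for $S=1/2$. This offers an explanation of why Ref. [5] found the classical signs together with a small weight in the classical mode.

The point $S=1/2$, $J_1\approx J_2$ is not covered by our sign theorems for either molecule, and the evidence there remains numerical. The constant in Theorem 2 is large, and the threshold $S\ge181$ at $J_1=J_2$ reflects the small gap $\gamma$ of $C_{60}$. It remains to show that no sign changes between the strong dimer regime and equal bond strengths.
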